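\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{rem-plain}{Remark}
\numberwithin{equation}{thm}
\setlist[itemize]{leftmargin=*, itemsep=1ex, label=$\circ$}

\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\cT}{\mathcal T}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\newcommand{\hX}{\widehat X}
\newcommand{\wY}{\widetilde Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
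\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Polydisc quotients via a curvature identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Graf and Patel have shown that semispecial tensors with reduced hypersurface characterize the quotients of the polydisc among projective klt varieties with ample canonical divisor.
We give a simpler proof of their theorem.
The main point is that such a tensor determines the curvature of the K\"ahler--Einstein metric, as one sees by differentiating a polynomial identity twice and taking a trace.
The proof does not use the classification of holonomy groups, the invariant theory of symmetric domains, Higgs bundles, or the Lipman--Zariski conjecture for klt spaces.
\end{abstract}

\maketitle

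\section{Introduction}

A compact Riemann surface is covered by the disc $\bH$ exactly if its canonical divisor is ample.
In dimension $n \ge 2$ ampleness no longer determines the universal cover, and one looks for additional data that single out a given domain.
For the ball, Yau's theorem provides an equality of Chern numbers, and Simpson~\cite{Sim88} found Hodge-theoretic criteria for all bounded symmetric domains.
For the polydisc $\bH^n$, a natural datum is the tensor
\[ \widetilde\psi = (dz_1 \cdots dz_n) \otimes (dz_1 \wedge \dots \wedge dz_n)^{-1}, \]
which every automorphism preserves up to sign.
It gives rise to a \emph{semispecial tensor} (Definition~\ref{def}) on any quotient by a free action.
Catanese and Di~Scala~\cite{CDS13}, following work of Catanese and Franciosi~\cite{CF09}, proved the converse: a projective manifold with ample canonical divisor is covered by $\bH^n$ if it carries a semispecial tensor with reduced hypersurface.

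\subsection*{Main result}

Canonical models are singular in general, so it is desirable to allow klt singularities.
This was achieved by Graf and Patel, and the purpose of this note is to give a simpler proof of their result.

\begin{bigthm}[{\cite[Thm.~A]{GP25a}}; see Theorem~\ref{precise}] \label{main}
For a normal projective variety $X$ of dimension $n$ with klt singularities and $K_X$ ample, these conditions are equivalent:
\begin{enumerate}[label=\textup{(A.\arabic*)}]
\item $X \cong \bH^n / \Gamma$ for a discrete cocompact subgroup $\Gamma \subset \Aut(\bH^n)$ acting freely in codimension one.
\item $X$ carries a semispecial tensor $\psi$ whose hypersurface $\{ \psi_x = 0 \} \subset \bP(T_x X)$ is reduced for some $x \in \Xr$.
\end{enumerate}
\end{bigthm}

\subsection*{The curvature identity}

As in the earlier proofs, we first show that $\psi$ is parallel for the K\"ahler--Einstein metric on $\Xr$.
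Hence $\psi$ is annihilated by the curvature.
We read this as an equation for the curvature tensor and solve it by hand, which yields the following local statement.

\begin{bigthm}[Local characterization of the polydisc] \label{local}
Let $(M, \omega)$ be a K\"ahler manifold of dimension $n$, possibly incomplete, with $\Ric \omega = -\omega$.
Let $\psi$ be a parallel section of $\Sym^n \Omega^1_M \otimes K_M^{-1}$ such that each polynomial $\psi_x$ is nonzero and squarefree.
Then $M$ is locally holomorphically isometric to $\bH^n$.
\end{bigthm}

Theorem~\ref{main} then follows by extending the developing map across the singularities of a suitable finite cover of $X$.

\subsection*{Relation to earlier work}

Apart from classical material, we use two results: the construction of singular K\"ahler--Einstein metrics (Fact~\ref{ke}) and the existence of maximally quasi-\'etale covers (Fact~\ref{gkp}).
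Both are also needed in~\cite{GP25a} and in its sequel~\cite{GP25b}, which treats more general domains.
The three parts of the argument compare as follows.

\begin{itemize}
\item \emph{The Bochner principle.}
We keep the strategy of~\cite{CGGN22, GP25a}, which goes back to~\cite{Eno88, Gue16}: integrate a Bochner formula for approximate K\"ahler--Einstein metrics on a resolution.
In~\cite{GP25a} the error terms are split up and controlled in an iterated limit, by estimates quoted from~\cite{CGGN22}.
Here they are all handled by one application of Fatou's lemma (Lemma~\ref{error}).
A related $L^1$ estimate for the Ricci curvature appears in~\cite{CCH25}.

\item \emph{The local geometry.}
The proofs in~\cite{CDS13, GP25a, GP25b} rest on the de~Rham decomposition, the Berger--Simons holonomy theorem and the Kor\'anyi--V\'agi description of semi-invariant polynomials on symmetric domains.
The computation in Section~\ref{sec curv} replaces all three.
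It is our main contribution, and it also simplifies the smooth case.

\item \emph{Uniformization.}
In~\cite{GP25a} one passes to a holonomy cover and applies the uniformization theorems of~\cite{Pat23, GP24}, which depend on nonabelian Hodge theory for klt spaces.
In~\cite{GP25b} one builds a variation of Hodge structure on the holonomy cover and then applies~\cite{GKP16}, the Lipman--Zariski conjecture for klt spaces and~\cite{Sim88}.
We use~\cite{GKP16} for the same purpose, but obtain both smoothness and uniformization directly from the developing map.
Such maps are also extended in~\cite{CF26}, assuming quotient singularities, and in~\cite{Iwa26}, after smoothness has been proved by means of harmonic bundles.
\end{itemize}

\section{Notation and conventions}

All varieties are complex, and we refer to~\cite{KM98} for klt singularities.
An open subset of a normal space is \emph{big} if its complement is analytic of codimension at least two.
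A finite cover is \emph{quasi-\'etale} if it is \'etale over a big open subset.
By purity of the branch locus, it is then \'etale over the whole smooth locus.

We realize $\bH \subset \C$ as the unit disc and give $\bH^n$ the product of the Poincar\'e metrics, scaled so that $\Ric \omega = -\omega$.
This metric is invariant under $\Aut(\bH^n) = \Aut(\bH)^n \rtimes \mathfrak S_n$.
The group $\Aut(\bH^n)$ is linear, since it contains the linear group $\mathrm{PSL}(2, \mathbb R)^n$ with finite index.

\begin{dfn}[\cite{CDS13, GP25a}] \label{def}
A \emph{semispecial tensor} on a normal variety $X$ of dimension $n$ is a nonzero global section $\psi$ of the reflexive hull of $\Sym^n \Omega^1_X \otimes \sO_X(-K_X) \otimes \eta$, where $\eta$ is reflexive of rank one and $\eta^{[2]} := (\eta^{\otimes 2})^{\vee\vee} \cong \sO_X$.
\end{dfn}

At a smooth point $x$, we view $\psi_x$ as a homogeneous polynomial of degree $n$ on $T_x X$, defined up to a nonzero factor.
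If $\psi_x \ne 0$, its hypersurface is reduced if and only if $\psi_x$ is squarefree.

\begin{fct}[Cartan, {\cite[Ch.~VI, \S\S6--7]{KN63}}] \label{cartan}
Let $M, M'$ be Riemannian manifolds with parallel curvature tensors.
A linear isometry $T_x M \to T_{x'} M'$ which matches the curvature tensors is the differential of a local isometry.
If $M$ and $M'$ are complete and simply connected, every isometry between connected open subsets extends to an isometry $M \to M'$.
\end{fct}

For K\"ahler manifolds, such an isometry is holomorphic once its differential at one point is $\C$-linear, because the complex structures are parallel.

\section{The Bochner principle}

In this section we state the Bochner principle and apply it to semispecial tensors.

\begin{setup} \label{setup}
Let $X$ be a projective klt variety of dimension $n$ with $K_X$ ample.
Choose a projective log resolution $\mu \colon \hX \to X$ which is an isomorphism over $\Xr$, with exceptional divisor $F = \sum F_j$, and identify $\hX \setminus F$ with $\Xr$.
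Write $K_{\hX} = \mu^* K_X + \sum a_j F_j$ and $\kappa := 2\pi c_1(\mu^* K_X)$.
Fix a K\"ahler form $\beta$ in an ample class on $\hX$.

Let $s_j$ be the canonical section of $\sO(F_j)$, and let $h_j$ be a smooth Hermitian metric on this bundle, with curvature form $\theta_j$.
For $\eps > 0$, the metric $h_{j,\eps} := h_j / (|s_j|^2 + \eps^2)$ has curvature form
\begin{equation} \label{theta}
\theta_{j,\eps} = \frac{\eps^2 \, i \la D's_j, D's_j \ra}{(|s_j|^2 + \eps^2)^2} + \frac{\eps^2}{|s_j|^2 + \eps^2} \, \theta_j,
\end{equation}
where norms and the Chern connection are those of $h_j$.
The first summand is semipositive.
\end{setup}

\begin{fct}[{\cite[Thm.~7.8]{EGZ09}, \cite[Thm.~4.5 and \S5]{BG14}}] \label{ke}
The class $\kappa$ contains a closed positive current with bounded local potentials whose restriction to $\Xr$ is a K\"ahler metric $\omega$ with $\Ric \omega = -\omega$.
There are positive numbers $t_\nu, \eps_\nu \to 0$ such that the K\"ahler metrics $\omega_\nu \in \kappa + t_\nu [\beta]$ on $\hX$ solving
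\begin{equation} \label{ricci}
\Ric \omega_\nu = -\omega_\nu + t_\nu \beta - \sum\nolimits_j a_j \theta_{j,\eps_\nu},
\end{equation}
which exist by the Aubin--Yau theorem, converge to $\omega$ in $\mathscr C^\infty_{\mathrm{loc}}(\Xr)$.
\end{fct}

The next statement is~\cite[Thm.~B]{GP25a}.
We prove it in Section~\ref{sec bochner}.

\begin{thm}[Bochner principle] \label{bochner}
Let $\tau$ be a holomorphic section of $\cT^{\otimes p} \otimes (\Omega^1)^{\otimes q}$ over $\Xr$, where $p \ge q$.
Then $\tau$ is parallel for $\omega$, and it vanishes if $p > q$.
\end{thm}

Let $\psi$ be a semispecial tensor on $X$, and fix an isomorphism $\eta^{[2]} \cong \sO_X$.
Locally on $\Xr$, in the analytic topology, $\eta$ has a generator with square $1$.
Using it, we regard $\psi$ locally as a section of $\Sym^n \Omega^1 \otimes K^{-1}$, well defined up to sign.

\begin{cor} \label{parallel}
These local sections are parallel and nowhere zero.
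If $\psi_x$ is squarefree for one $x \in \Xr$, then it is squarefree for all $x \in \Xr$.
\end{cor}

\begin{proof}
The square $\psi^2$ is a nonzero section of $\Sym^{2n} \Omega^1 \otimes K^{-2}$ over all of $\Xr$.
This is a parallel holomorphic subbundle of $\cT^{\otimes 2n} \otimes (\Omega^1)^{\otimes 2n}$.
By Theorem~\ref{bochner}, $\psi^2$ is parallel, hence nowhere zero.
Since polynomial rings are domains, $2 \psi \cdot D\psi = 0$ implies $D\psi = 0$.
The last claim follows by parallel transport, as $\Xr$ is connected.
\end{proof}

\section{Proof of the Bochner principle} \label{sec bochner}

The proof of Theorem~\ref{bochner} takes two steps.

\subsection*{Step 1: The error terms tend to zero}

For a real $(1,1)$-form $\alpha$, let $\|\alpha\|_\nu$ be the function on $\hX$ given by the largest absolute value of an eigenvalue of $\alpha$ relative to $\omega_\nu$.

\begin{lem} \label{error}
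Let $(\alpha_\nu)$ be one of the sequences $(t_\nu \beta)$ and $(\theta_{j,\eps_\nu})$.
Then $\int_{\hX} \|\alpha_\nu\|_\nu \, \omega_\nu^n \to 0$.
\end{lem}

\begin{proof}
By~\eqref{theta}, we have $\alpha_\nu \to 0$ pointwise on $\Xr$, and $\alpha_\nu \ge -C\beta$ for some $C > 0$ independent of $\nu$.
Moreover $[\alpha_\nu] \cdot [\omega_\nu]^{n-1} \to 0$, because $F_j \cdot \kappa^{n-1} = 0$ for the exceptional divisor $F_j$.

As $\alpha_\nu$ is the difference of the semipositive forms $\alpha_\nu + C\beta$ and $C\beta$, we have $\|\alpha_\nu\|_\nu \le \tr_{\omega_\nu}(\alpha_\nu + 2C\beta)$.
In other words,
\[ m_\nu := n (\alpha_\nu + 2C\beta) \wedge \omega_\nu^{n-1} - \|\alpha_\nu\|_\nu \, \omega_\nu^n \ge 0. \]
On $\Xr$, the forms $m_\nu$ converge pointwise to $2nC \, \beta \wedge \omega^{n-1}$.
Fatou's lemma gives
\[ 2nC \int_{\Xr} \beta \wedge \omega^{n-1} \le \liminf \int_{\hX} m_\nu = 2nC \, [\beta] \cdot \kappa^{n-1} - \limsup \int_{\hX} \|\alpha_\nu\|_\nu \, \omega_\nu^n. \]
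Products of closed positive currents with bounded potentials have the mass predicted by cohomology, and they do not charge proper analytic subsets~\cite{BT82}.
So the left-hand side equals $2nC \, [\beta] \cdot \kappa^{n-1}$, and the lemma follows.
\end{proof}

\subsection*{Step 2: Integrating the Bochner formula}

By normality and GAGA, $\tau$ is algebraic, so it has at most poles along $F$.
Put $s := \prod s_j$ and choose $k$ such that $\sigma := \tau \otimes s^k$ is a holomorphic section of
\[ E := \cT_{\hX}^{\otimes p} \otimes (\Omega^1_{\hX})^{\otimes q} \otimes \sO(kF). \]
Give $E$ the metric induced by $\omega_\nu$ and the $h_{j,\eps_\nu}$, and let $A_\nu := \tr_{\omega_\nu} i\Theta(E)$ be its mean curvature.
Each factor $\cT_{\hX}$ contributes the Ricci endomorphism to $A_\nu$, each factor $\Omega^1_{\hX}$ contributes minus its transpose, and $\sO(kF)$ contributes $k \sum_j \tr_{\omega_\nu} \theta_{j,\eps_\nu}$.
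By~\eqref{ricci}, there is therefore a constant $C'$ independent of $\nu$ with
\[ A_\nu \le (q - p + e_\nu) \cdot \mathrm{id}_E, \qquad e_\nu := C' \Big( \|t_\nu \beta\|_\nu + \sum\nolimits_j \|\theta_{j,\eps_\nu}\|_\nu \Big). \]
Write $\Delta = \tr_{\omega_\nu} i \partial \bar\partial$.
The Bochner formula $\Delta |\sigma|^2 = |D\sigma|^2 - \la A_\nu \sigma, \sigma \ra$ and the inequality $\big| \partial |\sigma|^2 \big| \le |D\sigma| \, |\sigma|$ yield
\[ \Delta \log (1 + |\sigma|^2) + e_\nu \ge \frac{|D\sigma|^2}{(1 + |\sigma|^2)^2} + (p - q) \frac{|\sigma|^2}{1 + |\sigma|^2} =: Q_\nu \ge 0. \]
Integrating over the compact manifold $\hX$ and using Lemma~\ref{error}, we get $\int Q_\nu \, \omega_\nu^n \to 0$.

On $\Xr$, the metrics on $\sO(kF)$ converge in $\mathscr C^\infty_{\mathrm{loc}}$ to the metric for which $s^k$ has length one, and hence is parallel.
So Fatou's lemma shows that
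\[ \int_{\Xr} \left( \frac{|D\tau|^2}{(1 + |\tau|^2)^2} + (p - q) \frac{|\tau|^2}{1 + |\tau|^2} \right) \omega^n = 0, \]
where norms and $D$ now refer to $\omega$.
Both assertions of Theorem~\ref{bochner} follow. \qed

\section{The curvature of the K\"ahler--Einstein metric} \label{sec curv}

In this section we prove Theorem~\ref{local}.
The computation takes place in a single tangent space.

\begin{setup}
Let $(M, \omega)$ and $\psi$ be as in Theorem~\ref{local}.
Fix $x \in M$, put $V := T_x M$, and write $\psi_x = f \otimes \delta$ with $f \in \Sym^n V^*$ and $0 \ne \delta \in \bigwedge^n V$.
Let $\Theta(u, \bar v) \in \mathrm{End}(V)$ be the curvature endomorphisms.
Raising an index, we define a $\C$-multilinear form on $V \times V \times V^* \times V^*$ by
\[ S(u, w; \xi, \zeta) := -\zeta \big( \Theta(u, \bar v) w \big), \qquad \text{where } \xi = \la -, v \ra. \]
For any basis $(e_i)$ of $V$ with dual basis $(e^i)$, set $S^{kl}_{ij} := S(e_i, e_j; e^k, e^l)$.
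The K\"ahler symmetries and the equation $\Ric \omega = -\omega$ say that
\begin{equation} \label{sym}
S^{kl}_{ij} = S^{kl}_{ji} = S^{lk}_{ij} \qquad \text{and} \qquad \sum\nolimits_j S^{kj}_{ij} = \delta^k_i.
\end{equation}
If the basis is orthonormal, then also $\overline{S^{kl}_{ij}} = S^{ij}_{kl}$.
We write $w^1, \dots, w^n$ for the coordinates on $V$, and $f_i$, $f_{ij}$ for the partial derivatives of $f$.
\end{setup}

\begin{lem}[Curvature identities]
In any basis, and for all indices $i, k, a$, the following polynomial identities hold:
\begin{align}
\sum\nolimits_{j,l} S^{kl}_{ij} \, w^j f_l & = \delta^k_i f, \label{I} \\
\sum\nolimits_l S^{kl}_{ia} \, f_l + \sum\nolimits_{j,l} S^{kl}_{ij} \, w^j f_{la} & = \delta^k_i f_a, \label{II} \\
\sum\nolimits_{k,l} S^{kl}_{ia} \, f_k f_l & = f_i f_a - f f_{ia}. \label{III}
\end{align}
\end{lem}

\begin{proof}
An endomorphism $B$ of $V$, acting as a derivation, annihilates $f \otimes \delta$ if and only if $df_w(Bw) = \tr(B) f(w)$ for all $w \in V$.
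Since $\psi$ is parallel, this holds for every $B = -\Theta(u, \bar v)$, which is~\eqref{I}.
Differentiating with respect to $w^a$ gives~\eqref{II}.
Now multiply~\eqref{II} by $f_k$ and sum over $k$.
By~\eqref{I} and the symmetry in the upper indices, the second term becomes $f f_{ia}$.
This is~\eqref{III}.
\end{proof}

\begin{lem} \label{linear}
The polynomial $f$ is a product of linear forms.
\end{lem}

\begin{proof}
Let $w \in V$ be a point with $f(w) = 0$ and $df_w \ne 0$.
As $f$ is squarefree, such points are dense in $\{ f = 0 \}$.
Choose $e_1$ with $df_w(e_1) = 1$, and a basis $e_2, \dots, e_n$ of $\ker df_w$ which diagonalizes the restriction of the Hessian of $f$.
Thus, at $w$,
\[ f = 0, \qquad f_1 = 1, \qquad f_a = 0, \qquad f_{ab} = \lambda_a \delta_{ab} \qquad (a, b \ge 2). \]
Evaluating~\eqref{I} and~\eqref{III} at $w$, we find
\begin{equation} \label{at w}
\sum\nolimits_j S^{k1}_{1j} \, w^j = 0 \ \text{ for all } k, \qquad S^{11}_{11} = 1, \qquad S^{11}_{1a} = 0 \ \text{ for } a \ge 2.
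\end{equation}
Consider the numbers $p_a := S^{1a}_{1a}$, so that $p_1 = 1$, and fix $a \ge 2$.
We evaluate at $w$ both the identity~\eqref{II} for $(i,k) = (1,a)$ and the $w^a$-derivative of~\eqref{III} for $i = 1$.
In each case the term on the left containing $f_{1a}$ vanishes by~\eqref{at w}, and what remains is
\[ p_a + \lambda_a \sum\nolimits_j S^{aa}_{1j} \, w^j = 0 \qquad \text{and} \qquad 2 p_a \lambda_a = \lambda_a. \]
Hence $p_a = 0$ if $\lambda_a = 0$, and $p_a = \frac12$ otherwise.
The Einstein condition in~\eqref{sym} now reads
\[ 1 = \sum_{a=1}^n p_a = 1 + \tfrac12 \, \# \{ a \ge 2 \mid \lambda_a \ne 0 \}. \]
So all $\lambda_a$ vanish, that is, the Hessian of $f$ is zero on $\ker df_w$.

This says that the derivative of $df$ in any direction tangent to $\{ f = 0 \}$ is a multiple of $df$.
Therefore the hyperplane $\ker df_w$ is locally constant on $\{ f = 0, \, df \ne 0 \}$.
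It contains $w$ by Euler's formula.
Every irreducible component of $\{ f = 0 \}$ is thus a hyperplane.
\end{proof}

\begin{rem-plain}
The values $1, \frac12, 0$ are familiar from the Peirce decomposition of a Jordan triple system~\cite{Loo77}.
Differentiating a tangency condition such as~\eqref{I} along a cone is in the spirit of Hwang and Mok's work on prolongations~\cite{HM05}.
No result from these theories is needed here.
\end{rem-plain}

\begin{lem} \label{curv}
Write $f = c \, \ell_1 \cdots \ell_n$ with linear forms $\ell_i$ of length one.
Then the $\ell_i$ are orthonormal.
In the dual basis of $V$, we have $S^{kl}_{ij} = 1$ if $i = j = k = l$, and $S^{kl}_{ij} = 0$ otherwise.
\end{lem}

\begin{proof}
Let $\ell$ be one of the factors, and choose an orthonormal basis with $\ell = w^1$.
At a general point of $\{ w^1 = 0 \}$, the form $df$ is a nonzero multiple of $dw^1$.
So~\eqref{I} gives $S^{k1}_{ij} = 0$ whenever $j \ge 2$, and by symmetry whenever $i \ge 2$.
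It follows that $S^{k1}_{11} = \overline{S^{11}_{k1}} = 0$ for $k \ge 2$, and that $S^{11}_{11} = 1$ by~\eqref{sym}.
Without coordinates, this means
\[ S(-, -; \xi, \ell) = \la \xi, \ell \ra \; \ell \otimes \ell \qquad \text{for all } \xi \in V^*. \]
By the symmetry of $S$, we get $\la \ell_j, \ell_i \ra \, \ell_i \otimes \ell_i = \la \ell_i, \ell_j \ra \, \ell_j \otimes \ell_j$.
For $i \ne j$, the forms $\ell_i$ and $\ell_j$ are not proportional, hence $\la \ell_i, \ell_j \ra = 0$.
The displayed formula now gives all components of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{curv}, the curvature tensor at $x$ is determined by the metric and by the unordered set of lines $\C \ell_i$ spanned by the factors of $\psi_x$.
Parallel transport preserves these data, so the curvature tensor is parallel.
The tensor described in Lemma~\ref{curv} is that of a product of $n$ curves with $\Ric \omega = -\omega$, hence that of $\bH^n$.
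We conclude by Fact~\ref{cartan}.
\end{proof}

\section{Extending the developing map}

We now pass from the local structure of $\Xr$ to the global structure of $X$.

\begin{fct}[{\cite[Thm.~1.5]{GKP16}}] \label{gkp}
Every projective klt variety $X$ has a finite quasi-\'etale Galois cover $\gamma \colon Y \to X$, with $Y$ normal, such that $\pi_1(Y_{\mathrm{reg}}) \to \pi_1(Y)$ induces an isomorphism of profinite completions.
\end{fct}

The following form of purity is known.
We include the proof, which is the argument behind Zariski's lemma on derivations, cf.~\cite{Lip65}.

\begin{lem} \label{purity}
Let $Z$ be a normal complex space, and let $\Phi \colon Z \to \C^n$ be a holomorphic map which is locally biholomorphic on a big open subset $Z^\circ$.
Then $\Phi$ is locally biholomorphic everywhere.
In particular, $Z$ is smooth.
\end{lem}

\begin{proof}
We work near a point $z \in Z$, and may assume that $\Phi(z) = 0$ and that $Z$ is closed in an open set $U \subset \C^N$.
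Let $v_1, \dots, v_n$ be the vector fields on $Z^\circ$ with $v_i(\Phi_j) = \delta_{ij}$.
Their components in $\C^N$ extend to $Z$ by normality, and then to $U$ after shrinking.
As $Z^\circ$ is dense, the extended fields preserve the ideal of $Z$ and satisfy $v_i(\Phi_j) = \delta_{ij}$ on $Z$.
Hence their local flows preserve $Z$, and
\[ g(t_1, \dots, t_n) := \exp(t_1 v_1) \circ \dots \circ \exp(t_n v_n)(z) \]
defines a germ $g \colon (\C^n, 0) \to (Z, z)$ with $\Phi \circ g = \mathrm{id}$.
So $g^* \colon \sO_{Z,z} \to \sO_{\C^n,0}$ is surjective.
Both rings are domains of dimension $n$, so $g^*$ is an isomorphism, with inverse $\Phi^*$.
\end{proof}

\begin{prp} \label{global}
Let $X$ be a projective klt variety such that $\Xr$ carries a K\"ahler metric locally holomorphically isometric to $\bH^n$.
Then the cover $Y$ of Fact~\ref{gkp} is smooth, and its universal cover $\wY$ is biholomorphic to $\bH^n$.
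\end{prp}

\begin{proof}
The big open set $Y^\circ := \gamma^{-1}(\Xr)$ is \'etale over $\Xr$, so it has an atlas of holomorphic isometries to open subsets of $\bH^n$.
By Fact~\ref{cartan}, the transition maps are locally restrictions of elements of $\Aut(\bH^n)$.
Analytic continuation of one chart therefore gives a locally biholomorphic \emph{developing map} from the universal cover of $Y^\circ$ to $\bH^n$, equivariant for a homomorphism $\rho \colon \pi_1(Y^\circ) \to \Aut(\bH^n)$, see~\cite[\S3.4]{Thu97}.

Since $\wY$ is normal and connected, the preimage $\wY^\circ \subset \wY$ of $Y^\circ$ is connected.
Thus $\pi_1(Y^\circ) \to \pi_1(Y)$ is surjective, and $\wY^\circ \to Y^\circ$ is the covering associated with its kernel $N$.
We claim that $\rho(N) = 1$, arguing as for~\cite[Thm.~1.14]{GKP16}.
We have $\pi_1(Y^\circ) = \pi_1(Y_{\mathrm{reg}})$, so by Fact~\ref{gkp} every homomorphism from this group to a finite group kills $N$.
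The image of $\rho$ is finitely generated and linear, hence residually finite by Malcev's theorem.
This proves the claim.

The developing map therefore descends to a $\pi_1(Y)$-equivariant map $\Phi \colon \wY^\circ \to \bH^n$.
Its components extend holomorphically to $\wY$ by normality.
They are nonconstant, so they still have modulus less than one by the maximum principle.
The extension $\Phi \colon \wY \to \bH^n$ is equivariant by continuity.
By Lemma~\ref{purity}, $\wY$ is smooth and $\Phi$ is locally biholomorphic.

The pullback of the metric of $\bH^n$ under $\Phi$ descends to the compact manifold $Y$, so it is complete.
A local isometry from a complete manifold to a connected one is a covering map.
As $\bH^n$ is simply connected, $\Phi$ is biholomorphic.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We prove Theorem~\ref{main} in the sharper form given in~\cite[Thm.~6.1]{GP25a}.

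\begin{thm} \label{precise}
For a normal irreducible compact complex space $X$ of dimension $n$, these conditions are equivalent:
\begin{enumerate}[label=\textup{(\thethm.\arabic*)}]
\item\label{c1} $X \cong \bH^n / \Gamma$ for a discrete cocompact subgroup $\Gamma \subset \Aut(\bH^n)$ acting freely in codimension one.
\item\label{c2} $X \cong Y / G$ for a compact complex manifold $Y$ with universal cover $\bH^n$ and a finite group $G \subset \Aut(Y)$ acting freely in codimension one.
\item\label{c3} $X$ is a projective klt variety with $K_X$ ample, and it carries a semispecial tensor whose hypersurface is reduced at some point of $\Xr$.
\end{enumerate}
In~\ref{c3}, the hypersurface is then reduced at every point of $\Xr$.
\end{thm}

\begin{proof}
``\ref{c3} $\Rightarrow$ \ref{c2}'':
By Corollary~\ref{parallel}, the tensor is parallel, and it is nonzero and squarefree at every point of $\Xr$.
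This also proves the last assertion.
Theorem~\ref{local}, applied near each point, shows that $(\Xr, \omega)$ is locally holomorphically isometric to $\bH^n$.
Proposition~\ref{global} provides $Y$, and we take $G$ to be the Galois group of the quasi-\'etale cover $Y \to X$.

``\ref{c2} $\Rightarrow$ \ref{c1}'':
Let $\Gamma \subset \Aut(\bH^n)$ be the group of all lifts of elements of $G$.
It contains $\pi_1(Y)$ with finite index, so it is discrete and cocompact, and $\bH^n / \Gamma = Y / G$.
The stabilizer in $\Gamma$ of a point injects into the stabilizer in $G$ of its image.
Hence $\Gamma$ acts freely in codimension one.

``\ref{c1} $\Rightarrow$ \ref{c3}'':
This is the standard direction, cf.~\cite{CDS13, GP25a}.
The group $\Gamma$ is linear, and finitely generated because it is cocompact.
By Selberg's lemma it has a torsion-free normal subgroup $\Lambda$ of finite index.
Then $Y := \bH^n / \Lambda$ is a compact manifold with a metric of negative Ricci curvature, so $K_Y$ is ample by Kodaira's theorem.
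As $Y \to X$ is a finite quasi-\'etale quotient, $X$ is projective and klt with $K_X$ ample~\cite[Lemma~5.16, Prop.~5.20]{KM98}.

Let $r \colon \bH^n \to X$ be the quotient map, and let $\sgn \colon \Gamma \to \mathfrak S_n \to \{ \pm 1 \}$ be the sign character.
For $U \subset X$ open, put
\[ \eta(U) := \big\{ h \in \sO(r^{-1}(U)) \;\big|\; h \circ g = \sgn(g) \, h \text{ for all } g \in \Gamma \big\}. \]
Locally on $X$, this sheaf is a direct summand of the direct image of $\sO$ under the quotient by a finite stabilizer.
So $\eta$ is coherent and reflexive, and algebraic by GAGA.
Over the big open set $X^\circ \subset \Xr$ above which $\Gamma$ acts freely, $\eta$ is the line bundle defined by $\sgn$.
Hence $\eta^{[2]} \cong \sO_X$.

The tensor $\widetilde\psi$ from the introduction is invariant under $\Aut(\bH)^n$, and a permutation of the coordinates multiplies it by its sign.
It therefore descends to a section of $\Sym^n \Omega^1 \otimes K^{-1} \otimes \eta$ over $X^\circ$, which extends to a semispecial tensor on $X$ by reflexivity.
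At any point of $X^\circ$, its hypersurface is the reduced union of the $n$ coordinate hyperplanes.
\end{proof}

\begin{thebibliography}{CGGN22}

\bibitem[BT82]{BT82} E.~Bedford and B.~A.~Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. \textbf{149} (1982).

\bibitem[BG14]{BG14} R.~J.~Berman and H.~Guenancia, \emph{K\"ahler--Einstein metrics on stable varieties and log canonical pairs}, Geom. Funct. Anal. \textbf{24} (2014).

\bibitem[CDS13]{CDS13} F.~Catanese and A.~J.~Di~Scala, \emph{A characterization of varieties whose universal cover is the polydisk or a tube domain}, Math. Ann. \textbf{356} (2013).

\bibitem[CF09]{CF09} F.~Catanese and M.~Franciosi, \emph{On varieties whose universal cover is a product of curves}, with an appendix by A.~J.~Di~Scala, Contemp. Math. \textbf{496} (2009).

\bibitem[CF26]{CF26} F.~Catanese and M.~Franciosi, \emph{Mok tensors and orbifold quotients of bounded symmetric domains without ball factors}, arXiv:2602.01980.

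\bibitem[CCH+25]{CCH25} Y.~Chen, S.-K.~Chiu, M.~Hallgren, G.~Sz\'ekelyhidi, T.~D.~T\^o and F.~Tong, \emph{On K\"ahler--Einstein currents}, arXiv:2502.09825.

\bibitem[CGGN22]{CGGN22} B.~Claudon, P.~Graf, H.~Guenancia and P.~Naumann, \emph{K\"ahler spaces with zero first Chern class: Bochner principle, Albanese map and fundamental groups}, J. Reine Angew. Math. \textbf{786} (2022).

\bibitem[Eno88]{Eno88} I.~Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, Lecture Notes in Math. \textbf{1339}, Springer, 1988.

\bibitem[EGZ09]{EGZ09} P.~Eyssidieux, V.~Guedj and A.~Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. \textbf{22} (2009).

\bibitem[GP24]{GP24} P.~Graf and A.~Patel, \emph{Uniformization of klt pairs by bounded symmetric domains}, arXiv:2410.12753.

\bibitem[GP25a]{GP25a} P.~Graf and A.~Patel, \emph{Semispecial tensors and quotients of the polydisc}, arXiv:2505.03904.

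\bibitem[GP25b]{GP25b} P.~Graf and A.~Patel, \emph{Slope zero tensors, uniformizing variations of Hodge structure and quotients of tube domains}, arXiv:2510.15039.

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of Abelian varieties}, Duke Math. J. \textbf{165} (2016).

\bibitem[Gue16]{Gue16} H.~Guenancia, \emph{Semistability of the tangent sheaf of singular varieties}, Algebr. Geom. \textbf{3} (2016).

\bibitem[HM05]{HM05} J.-M.~Hwang and N.~Mok, \emph{Prolongations of infinitesimal linear automorphisms of projective varieties and rigidity of rational homogeneous spaces of Picard number 1 under K\"ahler deformation}, Invent. Math. \textbf{160} (2005).

\bibitem[Iwa26]{Iwa26} M.~Iwai, \emph{A Kamishima--Bryant uniformization theorem for klt varieties with Bochner-flat K\"ahler metrics}, arXiv:2612.45758.

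\bibitem[KN63]{KN63} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry, Vol.~I}, Interscience, 1963.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lip65]{Lip65} J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965).

\bibitem[Loo77]{Loo77} O.~Loos, \emph{Bounded symmetric domains and Jordan pairs}, lecture notes, University of California, Irvine, 1977.

\bibitem[Pat23]{Pat23} A.~Patel, \emph{Uniformization of complex projective klt varieties by bounded symmetric domains}, arXiv:2301.07591.

\bibitem[Sim88]{Sim88} C.~T.~Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. \textbf{1} (1988).

\bibitem[Thu97]{Thu97} W.~P.~Thurston, \emph{Three-dimensional geometry and topology, Vol.~1}, Princeton University Press, 1997.

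\end{thebibliography}

\end{document}
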